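\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\COM}{\mathsf{COM}}
\newcommand{\diam}{\hfill$\diamond$}
\newcommand{\step}[1]{\textcircled{\scriptsize #1}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\le}{\leqslant}
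\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Formal quotients and Palamodov's conjecture]{Formal quotients and Palamodov's conjecture\\ without the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46M18; Secondary 46A04, 46A13, 03E35, 18G15}
\keywords{Ext functor, (DF)-space, nuclear space, left heart, derived limit, Cohen reals}

\begin{abstract}
Palamodov conjectured in 1971 that $\Ext^k(E,X)=0$ holds in the category of locally convex spaces for all $k\ge1$ whenever $E$ is metrizable, $X$ is a complete (DF)-space and one of the two is nuclear. Wengenroth (2003) found counterexamples under the continuum hypothesis. We determine the status of both cases of the conjecture in ZFC. The case of nuclear $E$ is false in every degree, and in degrees one and two it is false already for a separable complete LB-space $X$. The counterexamples come from three-term complexes of complete spaces that represent formal quotients. The case of nuclear $X$ is independent of ZFC. It holds after adding $\beth_\omega$ Cohen reals, because then $\Ext^k(E,\,\cdot\,)$ commutes with acyclic inductive limits of Banach spaces for every metrizable $E$.
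\end{abstract}

\maketitle

\section{Introduction}\label{SEC-1}

Many questions of linear analysis ask whether an operator can be lifted or extended, or whether an exact sequence splits. The obstructions lie in the groups $\Ext^k(E,X)$, which Palamodov \cite{Pal} introduced for the category $\LCS$ of locally convex spaces. He proved that they vanish for $k\ge1$ if $E$ is a (DF)-space, $X$ is a Fr\'echet space and one of them is nuclear. In \cite[\S\,12]{Pal} he conjectured that the roles of the two classes may be exchanged. His conjecture consists of the following two statements, in which $E$ is metrizable and $X$ is a complete (DF)-space.
\begin{itemize}
\item[(P1)] If $E$ is nuclear, then $\Ext^k(E,X)=0$ for all $k\ge1$.
\item[(P2)] If $X$ is nuclear, then $\Ext^k(E,X)=0$ for all $k\ge1$.
\end{itemize}

Wengenroth \cite{Wen}, see also \cite[Chapter 5]{WenBook}, showed that both fail if the continuum hypothesis (CH) is assumed. More precisely, he proved under CH that for every infinite-dimensional complete nuclear (DF)-space $X$ one has $\Ext^1(E,X)\ne0$ for some normed space $E$ and $\Ext^2(\KK^{\NN},X)\ne0$, whereas $\Ext^k(\,\cdot\,,X)=0$ for $k\ge3$. The conjecture is thus not provable. To our knowledge it has remained open whether (P1) or (P2) can be refuted in ZFC, and no counterexample in a degree $k\ge3$ has been given under any hypothesis. We show that (P1) is refutable in each degree and that (P2) is independent of ZFC.

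\smallskip

Our counterexamples are built in the category $\COM$ of complete locally convex Hausdorff spaces. As Prosmans \cite{Prosmans} showed, this category is not quasiabelian, and its cokernels need not be surjective. Lawson and Wegner \cite{LW} endow it with the topologically exact sequences and describe the resulting left heart by three-term complexes $\ker g\rightarrow Y\xrightarrow{g}Z$, to be thought of as formal quotients of $Z$ by $g(Y)$. A kernel-cokernel pair with non-surjective $g$ is then a non-zero object. We read such a pair as a resolution of the indiscrete space $Z/g(Y)$ by complete spaces. Every linear map into an indiscrete space is continuous, and so the discontinuous functionals on $E$ give rise to classes in $\Ext^2(E,\ker g)$.

\smallskip

The first part of the article constructs formal quotients of this kind for which $\ker g$ is a (DF)-space. The second part shows that, consistently, the formal quotients which occur in a natural resolution of a direct sum of Banach spaces are all zero. The results are as follows.

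\begin{itemize}
\item[1.] Complete (DF)-spaces\,---\,there is a complete (DF)-space $X$ with $\Ext^k(E,X)\ne0$ for every $k\ge2$ and \emph{every} infinite-dimensional nuclear metrizable space $E$, see Theorem \ref{DF-THM}.

\item[2.] Complete LB-spaces\,---\,there is a separable complete LB-space $X$ with $\Ext^2(\KK^{\NN},X)\ne0$ and $\Ext^1(E_0,X)\ne0$ for a nuclear metrizable space $E_0$, see Theorem \ref{LB-THM}. This and the previous result are theorems of ZFC.

\item[3.] Nuclear (DF)-spaces\,---\,after adding at least $\beth_\omega$ Cohen reals to any model of ZFC,
\[
\Ext^k(E,\ind_nX_n)\cong\colim_n\Ext^k(E,X_n)
\]
holds for all metrizable $E$ and all acyclic LB-spaces, see Theorem \ref{COLIM-THM}. This implies (P2). No large cardinals are needed.
\end{itemize}

Several ideas are borrowed. The construction in Section \ref{SEC-DF} is modelled on Dierolf's \cite{Dierolf} representation of arbitrary spaces as quotients of complete ones. Gaining one degree by passing to a larger cardinal goes back to Osofsky \cite{Osofsky} and Mitchell \cite{Mitchell}. Section \ref{SEC-LB} uses LB-spaces of Moscatelli type, see Bonet, Dierolf \cite{BD}. For the link between incomplete quotients and $\Ext$ under CH compare \cite[Chapters 4 and 5]{WenBook}.

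\smallskip

The model in Section \ref{SEC-COHEN} is the one in which Bergfalk, Hru\v s\'ak, Lambie-Hanson \cite{BHL}, building on \cite{BL}, proved the vanishing of certain derived limits from strong homology; see also Bannister \cite{Bannister}. We follow their plan of trivializing a cocycle first on a family of Cohen reals and then everywhere. Their coefficient groups are defined by finiteness of supports and ours by boundedness, so we give a full proof, in which compactness takes the place of finiteness. The $\Delta$-system lemma that it requires is proved in the Appendix.

\smallskip

Our general references are \cite{Jarchow, MV} for locally convex spaces, \cite{WenBook} for derived functors and \cite{Kunen} for forcing. The scalar field $\KK$ is $\mathbb{R}$ or $\mathbb{C}$, and we put $\NN=\{1,2,\dots\}$ and $\cont=2^{\aleph_0}$. We write $L(E,X)$ for the continuous and $\Hom(E,X)$ for all linear maps, and $E'\subseteq E^*$ for the corresponding duals.

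\section{Preliminaries}\label{SEC-PRE}

Objects of $\LCS$ need not be Hausdorff. A complex is \emph{topologically exact} if it is exact as a complex of vector spaces and its differentials are open onto their ranges. We use the following standard facts, see \cite{Pal} or \cite[Chapters 2 and 5]{WenBook}. The category $\LCS$ has enough injectives, among them the spaces $\ell^\infty(I)$ and all indiscrete spaces. The right derived functors $\Ext^k(E,\,\cdot\,)$ of $L(E,\,\cdot\,)$ commute with products and turn short topologically exact sequences into long exact sequences. They can be computed from any topologically exact resolution by spaces on which all $\Ext^j(E,\,\cdot\,)$ with $j\ge1$ vanish. Finally, $\Ext^1(E,X)=0$ iff every topologically exact sequence $0\rightarrow X\rightarrow W\rightarrow E\rightarrow0$ splits. The next lemma is well known, too.

\begin{lem}\label{NUC-LEM} If $E$ is nuclear and $B$ is a complete seminormed space, then $\Ext^k(E,B)=0$ for all $k\ge1$.
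\end{lem}
\begin{proof} As $B$ is the product of a Banach space and an indiscrete space, we may assume that it is Banach. It then has a resolution by spaces $\ell^\infty(I)$ in which all cokernels are Banach spaces. Every operator from $E$ into a Banach space is nuclear and therefore lifts along any surjection of Banach spaces. Hence the resolution stays exact under $L(E,\,\cdot\,)$.
\end{proof}

Up to isomorphism, a kernel-cokernel pair $X\rightarrow Y\xrightarrow{g}Z$ in $\COM$ consists of a closed subspace $X$ of a complete space $Y$ and the canonical map into the completion $Z$ of $Y/X$.

\begin{dfn} The \emph{defect} of such a pair is the indiscrete space $G=Z/g(Y)$.\diam
\end{dfn}

By \cite[Thm 3.2, Dfn 3.5 and Thm 5.4]{LW} the pair is an object of the left heart of $\COM$ with respect to the topologically exact sequences, and this object is zero iff $G=0$. Non-zero objects yield extensions as follows.

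\begin{prop}\label{DEFECT} Let $X\rightarrow Y\xrightarrow{g}Z$ be a kernel-cokernel pair in $\COM$ with defect $G$ and put $Q=g(Y)$. Let $E\in\LCS$ be such that $\Ext^1(E,Y)\rightarrow\Ext^1(E,Q)$ is zero. Then the cokernel of $L(E,Z)\rightarrow\Hom(E,G)$ embeds into $\Ext^2(E,X)$.
\end{prop}
\begin{proof} The sequences $0\rightarrow Q\rightarrow Z\rightarrow G\rightarrow0$ and $0\rightarrow X\rightarrow Y\rightarrow Q\rightarrow0$ are topologically exact and $L(E,G)=\Hom(E,G)$. By the long exact sequence of the first, the cokernel embeds into $\Ext^1(E,Q)$. By that of the second and the assumption, $\Ext^1(E,Q)$ embeds into $\Ext^2(E,X)$.
\end{proof}

We will also need to describe $\Ext$ by cochains. A \emph{simplicial complex} $\Delta$ is a family of finite sets, the simplices, that contains $\emptyset$ and is closed under subsets. Let subspaces $M_a$ of some vector space be given for $a\in\Delta$, with $M_a\subseteq M_b$ for $a\subseteq b$. A \emph{$k$-cochain} is an alternating function $c$ that assigns an element of $M_a$ to each tuple $(v_0,\dots,v_k)$ whose entries form a simplex $a$. We put
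\[
\delta c(v_0,\dots,v_{k+1})=\sum_{i=0}^{k+1}(-1)^ic(v_0,\dots,\widehat{v_i},\dots,v_{k+1})
\]
and use the same letter for a simplex and for an enumeration of it. If $\Lambda$ is a lattice and $(X_\lambda)_{\lambda\in\Lambda}$ is a decreasing family of vector spaces, then $C^k(\Lambda,X_\bullet)$, $k\ge0$, denotes the cochains on the complex of all finite subsets of $\Lambda$ with $M_a=X_{\inf a}$. The cohomology is denoted by $\HH^k(\Lambda,X_\bullet)$. If the $X_\lambda$ are seminormed, we give $C^k(\Lambda,X_\bullet)\cong\prod_{|a|=k+1}X_{\inf a}$ the product topology.

\begin{lem}\label{CECH} Let $\Lambda$ be a lattice and let $(X_\lambda,p_\lambda)$ be seminormed spaces with $X_\mu\subseteq X_\lambda$ and $p_\lambda\le p_\mu$ for $\lambda\le\mu$. Endow $X=\bigcap_\lambda X_\lambda$ with all the $p_\lambda$. Assume that
\begin{itemize}
\item[(a)] for every $\lambda$ there is $\mu\ge\lambda$ such that $X_\mu$ lies in the closure of $X$ in $X_\lambda$,
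\item[(b)] $\HH^k(\Lambda,X_\bullet)=0$ for all $k\ge1$,
\item[(c)] $\Ext^k(E,X_\lambda)=0$ for all $k\ge1$ and all $\lambda$.
\end{itemize}
Then $\Ext^k(E,X)\cong\HH^k(\Lambda,L(E,X_\bullet))$ for all $k$, naturally in the family $X_\bullet$.
\end{lem}
\begin{proof} Put $C^k=C^k(\Lambda,X_\bullet)$. By (c) it suffices to show that $0\rightarrow X\rightarrow C^0\rightarrow C^1\rightarrow\cdots$ is topologically exact. It is exact by (b), and $X\rightarrow C^0$ is a topological embedding. Let $\Lambda_0\subseteq\Lambda$ be finite and non-empty, put $\lambda=\sup\Lambda_0$ and choose $\mu$ by (a). Let $b\in C^k$.

If $k\ge1$, define $e\in C^{k-1}$ by $e(a)=b(\mu,a)$ for $a\subseteq\Lambda_0$ and by zero otherwise. Then $b'=b-\delta e$ satisfies $\delta b'=\delta b$ and $b'(a)=\delta b(\mu,a)$ for $a\subseteq\Lambda_0$. If $k=0$, put $b'=b-x$, where $x\in X$ is as close to $b(\mu)$ with respect to $p_\lambda$ as we please. Then $\delta b'=\delta b$ and $b'(\nu)=\delta b(\mu,\nu)+b(\mu)-x$ for $\nu\in\Lambda_0$. In both cases a coboundary that is small on $\Lambda_0\cup\{\mu\}$ has a preimage that is small on $\Lambda_0$. Thus $\delta$ is open onto its range.
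\end{proof}

\begin{rmk} Suppose that the $X_\lambda$ are Banach spaces and that only (a) holds. The proof shows that each $\delta$ is open onto its range and that this range is dense in the next kernel. Hence $\ker\delta^{k-1}\rightarrow C^{k-1}\rightarrow\ker\delta^k$ is a kernel-cokernel pair in $\COM$ with defect $\HH^k(\Lambda,X_\bullet)$. These pairs are the left cohomology objects of $C^\bullet$ in the sense of \cite[Section 3]{LW}, and (b) says that they vanish for $k\ge1$.\diam
\end{rmk}

\section{Complete (DF)-Spaces}\label{SEC-DF}

A Hausdorff locally convex space is a \emph{(DF)-space} if it has a fundamental sequence of bounded sets and every bornivorous intersection of countably many closed absolutely convex zero neighbourhoods is a zero neighbourhood. We are going to resolve the indiscrete line by spaces of the following type.

\begin{dfn} A \emph{filtered Banach space} is a Banach space $(X,\|\cdot\|)$ together with a decreasing family $(K_\lambda)_{\lambda\in\Lambda}$ of closed subspaces, where $\Lambda$ is a lattice in which every countable set has an upper bound. Unless we refer to the norm, $X$ carries the topology of the seminorms $p_\lambda(x)=\inf_{y\in K_\lambda}\|x-y\|$.\diam
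\end{dfn}

\begin{lem}\label{FILT-LEM} Let $X$ be a filtered Banach space.
\begin{itemize}
\item[(i)] If $X$ is Hausdorff, then it is a (DF)-space.
\item[(ii)] If $E$ is nuclear, then $\Ext^k(E,X)\cong\HH^k(\Lambda,L(E,(X,p_\bullet)))$.
\end{itemize}
\end{lem}
\begin{proof} (i) Put $p=\sup_\lambda p_\lambda\le\|\cdot\|$. For every sequence $(x_n)$ there is one $\lambda$ with $p_\lambda(x_n)\ge p(x_n)/2$ for all $n$. So a set is bounded iff $p$ is bounded on it. Let $U=\bigcap_nU_n$ be a bornivorous intersection of absolutely convex zero neighbourhoods. Each $U_n$ contains some $K_{\lambda_n}$, hence $U$ contains some $K_\lambda$. It also contains a norm ball of some radius $\varepsilon>0$. By convexity it contains $\{p_\lambda<\varepsilon/2\}$.

\smallskip

(ii) Apply Lemma \ref{CECH} to $X_\lambda=(X,p_\lambda)$. Condition (a) is trivial, (b) holds because the coefficients are constant, and (c) is Lemma \ref{NUC-LEM}.
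\end{proof}

Let $X$ be a filtered Banach space and let $\kappa$ be the successor cardinal of $\max(|\Lambda|,\cont)$. We filter the Banach space $P=\ell^1(\kappa,X)$ of absolutely summable families $(x_\xi)_{\xi<\kappa}$ by
\[
K_{\lambda,\alpha}=\bigl\{x\in P\:|\:x_\xi=0\text{ for }\xi<\alpha\text{ and }x_\xi\in K_\lambda\text{ for }\xi\ge\alpha\bigr\},\quad(\lambda,\alpha)\in\Lambda\times\kappa.
\]
The corresponding seminorms are
\begin{equation}\label{EQ-P}
p_{\lambda,\alpha}(x)=\sum_{\xi<\alpha}\|x_\xi\|+\sum_{\xi\ge\alpha}p_\lambda(x_\xi).
\end{equation}
Let $\sigma\colon P\rightarrow X$ be the summation map. We filter $X^\sharp=\ker\sigma$ by the subspaces $X^\sharp\cap K_{\lambda,\alpha}$.

\begin{lem}\label{P-LEM} The space $P$ is Hausdorff and complete, and $0\rightarrow X^\sharp\rightarrow P\xrightarrow{\sigma}X\rightarrow0$ is topologically exact.
\end{lem}
\begin{proof} By \eqref{EQ-P} the space $P$ is Hausdorff and each coordinate of a Cauchy net $(x^i)$ converges in norm, say to $x_\xi$. Passing to the limit in finite partial sums shows that the right hand side of \eqref{EQ-P}, evaluated at $x^i-x$, tends to zero. In particular $\sum_{\xi<\alpha}\|x_\xi\|$ is finite for all $\alpha<\kappa$. These sums are bounded since $\kappa$ has uncountable cofinality. Thus $x\in P$ and $x^i\rightarrow x$.

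For $z\in X$ let $ze_\alpha\in P$ have the single entry $z$ in place $\alpha$. From $p_\lambda(\sigma x)\le p_{\lambda,\alpha}(x)$ and $p_{\lambda,\alpha}(ze_\alpha)=p_\lambda(z)$ we see that $\sigma$ is a continuous open surjection. If $x\in X^\sharp$ and $y\in K_{\lambda,\alpha}$, then $y'=y-(\sigma y)e_\alpha$ belongs to $X^\sharp\cap K_{\lambda,\alpha}$ and $\|x-y'\|\le\|x-y\|+\|\sigma(y-x)\|\le2\|x-y\|$. Hence $X^\sharp$ carries the topology induced by $P$.
\end{proof}

\begin{prop}\label{ZERO-PROP} Let $E$ be nuclear and metrizable.
\begin{itemize}
\item[(i)] Every $T\in L(E,P)$ is continuous for the norm of $P$.
\item[(ii)] The map $\sigma_*\colon\Ext^k(E,P)\rightarrow\Ext^k(E,X)$ is zero for $k\ge1$. Consequently, $\Ext^k(E,X)$ embeds into $\Ext^{k+1}(E,X^\sharp)$.
\end{itemize}
\end{prop}
\begin{proof} The space $E$ is separable, so $|E|\le\cont$. Elements of $P$ have countable support and $\kappa$ is regular. Therefore, given fewer than $\kappa$ linear maps $E\rightarrow P$, there is $\beta<\kappa$ such that all their values are supported below $\beta$. On such values $p_{\lambda,\beta}$ equals the norm, which gives (i).

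For (ii) let $P^\circ$ be the Banach space $P$ filtered by $(K_{\lambda,0})_{\lambda\in\Lambda}$ only. The identity $\iota\colon P\rightarrow P^\circ$ is continuous and $\sigma$ factors through it. It is thus enough to show $\iota_*w=0$ for $w\in\Ext^k(E,P)$. By Lemma \ref{FILT-LEM}(ii) the class $\iota_*w$ is given by a cocycle on $\Lambda$, which consists of fewer than $\kappa$ maps. Choose $\beta$ for these maps and let $\pi\colon P^\circ\rightarrow P^\circ$ be the projection onto the coordinates below $\beta$. It is contractive for every $p_{\lambda,0}$ and fixes the cocycle, whence $\iota_*w=(\pi\iota)_*w$. By \eqref{EQ-P} the map $\pi\iota$ factors continuously through the Banach space $\ell^1(\beta,X)$ with its norm topology. Now Lemma \ref{NUC-LEM} yields $(\pi\iota)_*=0$.
\end{proof}

\begin{thm}\label{DF-THM} There is a complete (DF)-space $X$ such that $E^*/E'$ embeds into $\Ext^k(E,X)$ for every $k\ge2$ and every nuclear metrizable space $E$. In particular, $\Ext^k(E,X)\ne0$ for all $k\ge2$ if $E$ has infinite dimension.
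\end{thm}
\begin{proof} Let $X_0$ be the field $\KK$, filtered by the single subspace $\KK$. Its topology is indiscrete. Put $X_k=X_{k-1}^\sharp$ for $k\ge1$. Lemma \ref{P-LEM} provides topologically exact sequences
\[
0\longrightarrow X_k\longrightarrow P_k\longrightarrow X_{k-1}\longrightarrow0
\]
with $P_k\in\COM$. For $k\ge1$ the space $X_k$ is Hausdorff and hence a (DF)-space. For $k\ge2$ it is closed in $P_k$, since $X_{k-1}$ is Hausdorff, and hence complete. As $X_0$ is indiscrete, $X_1$ is dense in $P_1$. Therefore
\[
X_2\longrightarrow P_2\longrightarrow P_1
\]
is a kernel-cokernel pair in $\COM$ with defect $X_0$. By Proposition \ref{ZERO-PROP}(ii) it satisfies the assumption of Proposition \ref{DEFECT}, and by Proposition \ref{ZERO-PROP}(i) the image of $L(E,P_1)$ in $\Hom(E,X_0)=E^*$ is $E'$. Using Proposition \ref{ZERO-PROP}(ii) repeatedly we obtain embeddings
\[
E^*/E'\hookrightarrow\Ext^2(E,X_2)\hookrightarrow\Ext^3(E,X_3)\hookrightarrow\cdots.
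\]
The countable direct sum $X=\bigoplus_{k\ge2}X_k$ is a complete (DF)-space in which every $X_k$ is complemented. Finally, a metrizable space of infinite dimension contains a linearly independent null sequence, so $E^*\ne E'$.
\end{proof}

\section{Complete LB-Spaces}\label{SEC-LB}

The space of Theorem \ref{DF-THM} is very large, and the theorem says nothing about degree one. We now construct a kernel-cokernel pair with non-zero defect whose kernel is a separable LB-space.

\smallskip

Let $Z_0=c_0$ with the supremum norm $\|\cdot\|_0$, and let $Z_1=\{z\in\KK^{\NN}\:|\:z_i/i\rightarrow0\}$ with $\|z\|_1=\sup_i|z_i|/i$. Fix a countable dense subset $D$ of the unit sphere of $Z_0$. Let $Y_0\subseteq Y_1$ be the $\ell^1$-spaces over $D$ with the norms
\[
\|y\|_0=\sum_{d\in D}|y(d)|\quad\text{and}\quad\|y\|_1=\sum_{d\in D}|y(d)|\,\|d\|_1.
\]
The formula $\pi y=\sum_dy(d)\,d$ defines contractions $Y_0\rightarrow Z_0$ and $Y_1\rightarrow Z_1$. We denote their kernels by $N_0\subseteq N_1$.

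\begin{lem}\label{LIFT} Every $z\in Z_0$ is of the form $\pi y$ with $y\in Y_0$, $\|y\|_0\le2\|z\|_0$ and $\|y\|_1\le3\|z\|_1$.
\end{lem}
\begin{proof} For $z\ne0$ choose $d\in D$ such that $z'=z-\|z\|_0\,d$ satisfies $\|z'\|_0\le\|z\|_1/2$. Then both norms of $z'$ are at most half of those of $z$. The preimage $\|z\|_0\,e_d$ of $z-z'$ has the norms $\|z\|_0$ and $\|z-z'\|_1\le\frac32\|z\|_1$. Repeat this with $z'$ and sum up.
\end{proof}

For Banach spaces $F_0\subseteq F_1$ with continuous inclusion, let $\mathsf{m}(F_0,F_1)\subseteq F_1^{\NN}$ be the range of the addition map on $\ell^1(\NN,F_0)\times F_1^{(\NN)}$, endowed with the quotient topology. This is an LB-space of Moscatelli type \cite{BD}. A fundamental system of seminorms is given by
\[
r_t(y)=\inf\Bigl\{\sum_j\|y'_j\|_0+\sum_jt_j\|y''_j\|_1\;\Big|\;y=y'+y'',\ y'\in\ell^1(\NN,F_0),\ y''\in F_1^{(\NN)}\Bigr\},\quad t\in\NN^{\NN}.
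\]
For the rest of this section we put $Y=\mathsf{m}(Y_0,Y_1)$ and $X=\mathsf{m}(N_0,N_1)$. On $\NN\times D$ we consider the weights $w_t(j,d)=\min(1,t_j\|d\|_1)$.

\begin{lem}\label{XY-LEM} The following hold.
\begin{itemize}
\item[(i)] $Y=\bigcap_t\ell^1(w_t)$ as locally convex spaces. In particular, $Y$ is complete.
\item[(ii)] $X$ is the kernel of the coordinatewise map $\pi\colon Y\rightarrow Z_1^{\NN}$ and carries the topology induced by $Y$. In particular, $X$ is a separable complete LB-space.
\end{itemize}
\end{lem}
\begin{proof} (i) On $Y$ the seminorm $r_t$ clearly dominates the norm of $\ell^1(w_t)$. For the converse, split $y_j$ for $j\le J$ according to which of $1$ and $t_j\|d\|_1$ is smaller, put $y_j'=y_j$ for $j>J$, and let $J\rightarrow\infty$. Now let $y\in\bigcap_t\ell^1(w_t)$. Then all $y_j$ belong to $Y_1$. By monotone convergence we may choose $t_j$ so large that $\sum_d|y_j(d)|\,w_t(j,d)\ge\frac12\min(1,\|y_j\|_0)$, where $\|y_j\|_0=\infty$ is allowed. It follows that $\sum_j\min(1,\|y_j\|_0)<\infty$, and thus $y\in Y$.

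\smallskip

(ii) The space $X$ is continuously included in the kernel. Let $x=y'+y''$ be a decomposition in $Y$ of an element of the kernel. Lemma \ref{LIFT} applied to $\pi y_j'=-\pi y_j''$ gives $u_j\in Y_0$ with $\pi u_j=\pi y_j'$, $\|u_j\|_0\le2\|y_j'\|_0$ and $\|u_j\|_1\le3\|y_j''\|_1$. Almost all $u_j$ vanish. Hence $x=(y'-u)+(y''+u)$ is a decomposition in $X$, and the seminorm $r_t$ of $X$ is at most four times that of $Y$.
\end{proof}

\begin{thm}\label{LB-THM} Let $E_0$ be the nuclear metrizable space of finite sequences with the topology induced by the space $s$ of rapidly decreasing sequences. The separable complete LB-space $X$ satisfies $\Ext^1(E_0,X)\ne0$ and $\Ext^2(\KK^{\NN},X)\ne0$.
\end{thm}
\begin{proof} \step{1} We first show that $Q=Y/X$ is incomplete. Via $\pi$ we regard $Q$ as continuously included in $Z_1^{\NN}$. Almost all coordinates of an element of $Q$ belong to $c_0$. Let $\mathbf{1}=(1,1,\dots)\in Z_1\setminus c_0$, and let $z^j\in Z_1^{\NN}$ have the single entry $\mathbf{1}$ in place $j$. We have $\mathbf{1}=\sum_{i\ge0}\chi_i$ in $Z_1$, where $\chi_i$ is the indicator function of $[2^i,2^{i+1})$ and $\|\chi_i\|_1=2^{-i}$. Fix $l$. By Lemma \ref{LIFT} the sum $\chi_0+\dots+\chi_{l-1}$ has a preimage with $\|\cdot\|_0\le2$, and each $\chi_i$ with $i\ge l$ has one with $\|\cdot\|_1\le3\cdot2^{-i}$. So $z^j$ has a preimage $y\in Y$ with $r_t(y)\le2+6t_j2^{-l}$. As $l$ is arbitrary, the set $\{z^j\:|\:j\in\NN\}$ is bounded in $Q$. The series $\sum_j2^{-j}z^j$ is therefore Cauchy in $Q$. Its only possible limit $(2^{-j}\mathbf{1})_j$ does not belong to $Q$.

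\smallskip

\step{2} By \step{1} the map $T\colon E_0\rightarrow Q$, $e_j\mapsto z^j$, is continuous. A continuous lifting $E_0\rightarrow Y$ would extend to $s$, because $Y$ is complete, and then $\sum_j2^{-j}z^j$ would converge in $Q$. Hence $T$ has a non-zero image in $\Ext^1(E_0,X)$.

\smallskip

\step{3} We claim that $\Ext^1(\KK^{\NN},Y)=0$. Let $0\rightarrow Y\rightarrow W\rightarrow\KK^{\NN}\rightarrow0$ be topologically exact, and let $W_n\subseteq W$ be the preimage of the sequences whose first $n$ entries vanish. By Lemma \ref{NUC-LEM} the pushout along $Y\rightarrow\ell^1(w_t)$ splits, so this inclusion extends to an operator $T_t\colon W\rightarrow\ell^1(w_t)$. The difference $T_t-T_{\mathbf{1}}\colon W\rightarrow\ell^1(w_{\mathbf{1}})$ factors through $\KK^{\NN}$ and has values in a normed space. It therefore vanishes on some $W_{n(t)}$.

There is $n$ such that every $u\in\NN^{\NN}$ is dominated by a multiple of some $t$ with $n(t)\le n$. Otherwise pick a counterexample $u^n$ for each $n$ and put $t_j=\max_{n\le j}u^n_j$. Every $u^n$ is dominated by a multiple of $t$, which is absurd for $n=n(t)$.

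For this $n$ the operator $T_{\mathbf{1}}$ maps $W_n$ continuously into every $\ell^1(w_u)$. By Lemma \ref{XY-LEM}(i) it is a continuous projection of $W_n$ onto $Y$. Since $W_n$ is closed and of finite codimension in $W$, the sequence splits.

\smallskip

\step{4} By \step{3} we may apply Proposition \ref{DEFECT} to $X\rightarrow Y\rightarrow\widehat{Q}$ and $E=\KK^{\NN}$. Pick $z\in\widehat{Q}\setminus Q$. As $\KK^{\NN}$ has dimension $\cont$, there are $2^{\cont}$ linear maps from $\KK^{\NN}$ into the line spanned by $z$ in $\widehat{Q}/Q$. A continuous lifting of such a map has its values in the set $Q+\KK z$ of cardinality $\cont$, and it is determined by its values on the unit vectors. So at most $\cont$ of these maps lift, and $\Ext^2(\KK^{\NN},X)\ne0$ follows.
\end{proof}

Taking the direct sum of the spaces from Theorems \ref{DF-THM} and \ref{LB-THM} refutes (P1) in all degrees at once.

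\begin{cor} There is a complete (DF)-space $X$ with $\Ext^k(E_0,X)\ne0$ for all $k\ge1$.\diam
\end{cor}

\section{Cochains in the Cohen Model}\label{SEC-COHEN}

Let $V$ be a model of ZFC and let $\theta\ge\beth_\omega$ be a cardinal. In this section $\beth_\omega$ and all cardinalities are computed in $V$. A \emph{condition} is a finite partial function from $\theta\times\NN$ to $\NN$. Let $\gamma\colon\theta\times\NN\rightarrow\NN$ be generic over $V$. We say that a condition $p$ \emph{holds} if $p\subseteq\gamma$. The Cohen reals $g_v=\gamma(v,\,\cdot\,)$, $v\in\theta$, are pairwise distinct. By genericity, an infinite family of conditions which belongs to $V$ and has pairwise disjoint domains has a member that holds.

\smallskip

We work in $V[\gamma]$. Let $H$ be a Hausdorff locally convex space and let $(B_m)_{m\in\NN}$ be absolutely convex compact subsets of $H$ with $2B_m\subseteq B_{m+1}$. For $f\colon\NN\rightarrow\NN\cup\{\infty\}$ we put, with $\infty^{-1}=0$,
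\[
M_f^m=\bigl\{x\in H^{\NN}\:|\:\forall\:n\ge m\colon x(n)\in f(n)^{-1}B_m\bigr\}\quad\text{and}\quad M_f=\bigcup_mM^m_f.
\]
The $M_f$ are vector spaces and decrease with $f$. We order $\NN^{\NN}$ pointwise. The aim of this section is the following result.

\begin{thm}\label{COHEN-THM} In $V[\gamma]$ we have $\HH^k(\NN^{\NN},M_\bullet)=0$ for all $k\ge1$.
\end{thm}

The proof uses simplicial complexes $\Delta$ in which every vertex $v$ carries a weight $g_v\in\NN^{\NN}$. For vertices $v\in\theta$ this is the Cohen real defined above. Given $f$ and a simplex $a$, let $f_a$ be the pointwise minimum of $f$ and the $g_v$ with $v\in a$. For $k\ge-1$ we write $C^k(\Delta,f)$ for the cochains with coefficients $M_{f_a}$, and $\HH^k(\Delta,f)$ for the cohomology. Thus $C^{-1}(\Delta,f)=M_f$, and $\HH^{-1}(\Delta,f)=0$ as soon as $\Delta$ has a vertex. We begin with a version of the acyclic carrier argument.

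\begin{lem}\label{CARRIER} Let $k\ge0$, let $c\in C^k(\Sigma,f)$ be a cocycle and let $\Delta,\Delta'\subseteq\Sigma$ be subcomplexes such that $c|_{\Delta'}$ is a coboundary. Assume that for every $a\in\Delta$ with $1\le|a|\le k+1$ a subcomplex $\Delta'_a\subseteq\Delta'$ is given such that
\begin{itemize}
\item[(a)] $\Delta'_a$ decreases as $a$ increases, and $a\cup b\in\Sigma$ for all $b\in\Delta'_a$,
\item[(b)] $\HH^{k-|a|}(\Delta'_a,f_a)=0$.
\end{itemize}
Then $c|_\Delta$ is a coboundary.
\end{lem}
\begin{proof} Put $\Delta'_\emptyset=\Delta'$. On the disjoint union of the vertex sets of $\Delta$ and $\Delta'$, the sets $a\sqcup b$ with $a\in\Delta$, $|a|\le k+1$ and $b\in\Delta'_a$ form a complex $\Theta$. By (a) we can pull $c$ back to a cocycle on $\Theta$, again denoted by $c$. Since $\Theta$ contains the $k$-skeleton of $\Delta$, it suffices to show that this cocycle is a coboundary.

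Let $0\le i\le k+1$ and assume that $c(a,b)=0$ whenever $|a|<i$. For $|a|=i$ the equation $\delta c(a,b)=0$ then says that $c(a,\,\cdot\,)\in C^{k-i}(\Delta'_a,f_a)$ is a cocycle. If $i\le k$, it equals $\delta e_a$ for some $e_a$, by the assumption on $c|_{\Delta'}$ if $i=0$ and by (b) otherwise. Put $e(a,b)=(-1)^ie_a(b)$ for one fixed enumeration of each $a$ with $|a|=i$, and $e=0$ on all other simplices. Then $c-\delta e$ vanishes whenever $|a|\le i$, and we continue with this cocycle. When we reach $i=k+1$, the cocycles $c(a,\,\cdot\,)$ have degree $-1$ and are zero by (b).
\end{proof}

Given pairwise disjoint sets $A_1,\dots,A_N$, a \emph{transversal} is a subset of their union that meets each of them at most once. It is \emph{full} if it has $N$ elements.

\begin{dfn} A \emph{pattern} $q$ consists of pairwise disjoint infinite sets $A_1,\dots,A_N\subseteq\theta$, its \emph{parts}, and of a condition $q_a$ for every non-empty transversal $a$. We require that these data form an element of $V$, and that the domains of the $q_a$ are pairwise disjoint and contained in $\theta\times\{1,\dots,n_0\}$ for some $n_0$. The \emph{size} of $q$ is $\min_i|A_i|$. The complex $\Delta(q)$ consists of the transversals $a$ such that $q_b$ holds for all non-empty $b\subseteq a$.\diam
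\end{dfn}

On such a complex, uniformly bounded cocycles are trivial below the top degree.

\begin{lem}\label{BOUNDED} Let $q$ be a pattern with $N$ parts and let $\Delta=\Delta(q)$.
\begin{itemize}
\item[(i)] Every simplex of $\Delta$ is contained in a full simplex of $\Delta$.
\item[(ii)] Let $0\le k\le N-2$ and let $c\in C^k(\Delta,f)$ be a cocycle. If there is one $m$ with $c(a)\in M^m_{f_a}$ for all $a$, then $c$ is a coboundary.
\end{itemize}
\end{lem}
\begin{proof} \step{1} Let $\Delta_0\subseteq\Delta$ be a finite subcomplex and let $n,R\in\NN$. We construct vertices $v_i\in A_i$ and finite subcomplexes $\Delta_i\subseteq\Delta$ for $i=1,\dots,N$. For each $v\in A_i$ that is not a vertex of $\Delta_{i-1}$, let $p_v$ be the union of the $q_{a\cup\{v\}}$ over all $a\in\Delta_{i-1}$ with $a\cap A_i=\emptyset$. If $n>n_0$, extend $p_v$ by $(v,n)\mapsto R$. The $p_v$ form an infinite family in $V$ with pairwise disjoint domains, so some $p_{v_i}$ holds. Let $\Delta_i$ arise from $\Delta_{i-1}$ by adding the simplices $a\cup\{v_i\}$ for these $a$.

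In the end $\Delta_N$ consists of all transversals of the form $a\cup b$ with $a\in\Delta_0$ and $b\subseteq\{v_1,\dots,v_N\}$. This proves (i). Moreover $g_{v_i}(n)=R$ for all $i$ if $n>n_0$.

\smallskip

\step{2} On the augmented oriented chain complex of $\Delta_N$ define $s_i[a]=[v_i,a]$ if $a\cap A_i=\emptyset$, and $s_i[a]=0$ otherwise. The chain map $\rho_i=\partial s_i+s_i\partial$ fixes $[a]$ in the first case. In the second case it replaces the vertex of $a$ that lies in $A_i$ by $v_i$. Thus the $\rho_i$ commute and $\prod_i(1-\rho_i)$ annihilates every simplex that is not full. The map $h=\sum_is_i\prod_{j<i}(1-\rho_j)$ satisfies
\[
\partial h+h\partial=1-\prod_i(1-\rho_i),
\]
which is the identity in degree $k$. Each $h[a]$ is a signed sum of at most $2^N$ simplices contained in $a\cup\{v_1,\dots,v_N\}$.

\smallskip

\step{3} Consider the $H$-valued cocycle $c_n(a)=c(a)(n)$. By \step{2} the $(k-1)$-cochain $e=c_n\circ h$ on $\Delta_0$ satisfies $\delta e=c_n$ on $\Delta_0$. If $n>\max(m,n_0)$, then in addition
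\[
e(a)\in\min(f_a(n),R)^{-1}B_{m+N}\subseteq B_{m+N}.
\]
Extend $e$ by zero to $\Delta$ and let $(\Delta_0,R)$ increase. By Tychonoff's theorem the resulting net has a cluster point $e_n$. It satisfies $\delta e_n=c_n$ on $\Delta$ and $e_n(a)\in f_a(n)^{-1}B_{m+N}$ for all $a$.

For the finitely many remaining $n$ no bound is needed. As $c_n$ is a coboundary on every finite subcomplex, it vanishes on all $k$-cycles, and linear algebra gives $c_n=\delta e_n$ for some $H$-valued $e_n$. Now $a\mapsto(e_n(a))_n$ belongs to $C^{k-1}(\Delta,f)$ and has coboundary $c$.
\end{proof}

The next lemma provides a subcomplex on which the bound is uniform, together with carriers for it.

\begin{lem}\label{RAMSEY} For every $N$ and every infinite $\mu<\beth_\omega$ there is $\nu<\beth_\omega$ with the following property. Let $q$ be a pattern with $N$ parts and size at least $\nu$, let $\Delta=\Delta(q)$, and let $m\in V[\gamma]$ be an $\NN$-valued function on the full transversals. Then there are a pattern $q'$ with $N$ parts and finite sets $F,F_v\subseteq\theta$, $v\in\theta$, such that
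\begin{itemize}
\item[(i)] $\Delta'=\Delta(q')$ is contained in $\Delta$, and $m$ is constant on the full simplices of $\Delta'$,
\item[(ii)] for every $a\in\Delta$ with $1\le|a|<N$ and $a\cap F=\emptyset$, the complex
\[
\Delta'_a=\bigl\{b\in\Delta'\:\big|\:a\cup b\in\Delta,\ b\text{ avoids }\textstyle\bigcup_{v\in a}F_v\text{ and the parts of $q$ met by }a\bigr\}
\]
is the complex of a pattern with $N-|a|$ parts and size $\mu$.
\end{itemize}
\end{lem}
\begin{proof} Take $\nu$ from Lemma \ref{DELTA}, applied in $V$. Let $\dot m$ be a name for $m$, and let $r_0$ be a condition that holds and forces $\dot m$ to be an $\NN$-valued function on the full transversals.

\smallskip

\step{1} We argue in $V$. Let $r\supseteq r_0$ be any condition. Only finitely many $\dom q_a$ meet $\dom r$, and we discard the elements of these $a$ from the parts $A_i$. For every remaining full transversal $t$ we choose a condition
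\[
p_t\supseteq r\cup\bigcup_{\emptyset\ne a\subseteq t}q_a
\]
that decides $\dot m(t)$, say as $m_t$. Choose $n_t$ with $\dom p_t\subseteq\theta\times\{1,\dots,n_t\}$. Let $u_t\subseteq\theta$ be the union of all transversals $d$ of the original parts for which $\dom q_d$ meets $\dom p_t$. This is a finite set. Extend $p_t$ to a partial function on the disjoint union $(\theta\times\NN)\sqcup\theta$ by giving it the value $1$ on $u_t$.

Lemma \ref{DELTA} yields sets $A_i'\subseteq A_i$ of cardinality $\mu$ on whose full transversals $(m_t,n_t)$ is constant and
\[
p_t=\bigcup_{b\subseteq t}q'_b,\qquad u_t=\bigcup_{b\subseteq t}w_b.
\]
Here $b$ runs through transversals of the $A_i'$, including $\emptyset$. The $q_b'$ are conditions with pairwise disjoint domains and the $w_b$ are pairwise disjoint finite sets. Every such $b$ is the intersection of two full transversals $t,t'$ of the $A_i'$. Looking at $p_t\cap p_{t'}$ and $u_t\cap u_{t'}$ we get $r\subseteq q'_\emptyset$ and, for $b\ne\emptyset$,
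\begin{equation}\label{EQ-ROOT}
q_b\subseteq\bigcup_{b'\subseteq b}q'_{b'},\qquad\dom q_d\cap\dom q'_b\ne\emptyset\;\Longrightarrow\;d\subseteq\bigcup_{b'\subseteq b}w_{b'}.
\end{equation}

\step{2} The conditions $q'_\emptyset$ that arise in this way are dense below $r_0$. We can therefore fix data as in \step{1} for which $q'_\emptyset$ holds. The $q'_b$ with $b\ne\emptyset$ form a pattern $q'$, and $\Delta'\subseteq\Delta$ by \eqref{EQ-ROOT}. For every full $t\in\Delta'$ the condition $p_t$ holds, so $m(t)=m_t$. This proves (i).

\smallskip

\step{3} Put $F=w_\emptyset$. Put $F_v=b$ if $v\in w_b$, and $F_v=\emptyset$ if there is no such $b$. Let $a$ be as in (ii). As parts we take the sets $A_i'\setminus\bigcup_{v\in a}F_v$ for those $i$ with $a\cap A_i=\emptyset$. For their non-empty transversals $b$ we define
\[
q''_b=q'_b\cup\bigcup_{\emptyset\ne a'\subseteq a}q_{a'\cup b}.
\]
Suppose that $\dom q'_b$ meets $\dom q_d$ for some $d$ that contains an element $v\in a$. By \eqref{EQ-ROOT} we have $v\in w_{b'}$ for some $b'\subseteq b$, and $b'\ne\emptyset$ as $v\notin F$. Then $b$ meets $F_v=b'$, a contradiction. Hence the $q''_b$ are conditions with pairwise disjoint domains and form a pattern. From $a\in\Delta$ and $\Delta'\subseteq\Delta$ we get $\Delta(q'')=\Delta'_a$.
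\end{proof}

\begin{prop}\label{ACYCLIC} For every $N$ there is an infinite cardinal $\nu_N<\beth_\omega$ such that $\HH^k(\Delta(q),f)=0$ for $-1\le k\le N-2$, all $f$, and all patterns $q$ with $N$ parts and size at least $\nu_N$.
\end{prop}
\begin{proof} Lemma \ref{BOUNDED}(i) settles $k=-1$, so we may take $\nu_1=\aleph_0$. Let $N\ge2$ and assume that $\nu_1\le\dots\le\nu_{N-1}$ have been found. Choose $\nu_N\ge\nu_{N-1}$ by Lemma \ref{RAMSEY} with $\mu=\nu_{N-1}$. Let $\Delta=\Delta(q)$, $0\le k\le N-2$, and let $c\in C^k(\Delta,f)$ be a cocycle.

For a full simplex $t\in\Delta$ let $m(t)$ be the least $m$ such that $c(a)\in M^m_{f_a}$ for all $a\subseteq t$ with $|a|=k+1$. Put $m(t)=1$ for the other full transversals and apply Lemma \ref{RAMSEY}. By the two parts of Lemma \ref{BOUNDED}, $c$ is a coboundary on $\Delta'$. Let $\Delta^F=\{a\in\Delta\:|\:a\cap F=\emptyset\}$. For $a\in\Delta^F$ with $1\le|a|\le k+1$ we have $-1\le k-|a|\le(N-|a|)-2$, and the induction hypothesis gives $\HH^{k-|a|}(\Delta'_a,f_a)=0$. By Lemma \ref{CARRIER} with $\Sigma=\Delta$, the cocycle $c$ is a coboundary on $\Delta^F$.

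To pass from $\Delta^F$ to $\Delta$ we use Lemma \ref{CARRIER} once more. As the carrier of $a\in\Delta$ we take all $b\in\Delta^F$ that avoid the parts met by $a$ and satisfy $a\cup b\in\Delta$. This is the complex of the pattern $b\mapsto\bigcup_{a'\subseteq a}q_{a'\cup b}$ on the $N-|a|$ parts $A_i\setminus F$ with $a\cap A_i=\emptyset$. So the induction hypothesis applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COHEN-THM}] Let $\Sigma$ be the complex of all finite subsets of $\NN^{\NN}$, each vertex being its own weight, and let $f\equiv\infty$. Then $\HH^k(\NN^{\NN},M_\bullet)=\HH^k(\Sigma,f)$ for $k\ge1$. Since $\theta\ge\beth_\omega$, there is a pattern with $k+2$ parts and size $\nu_{k+2}$ all of whose conditions are empty. Via $v\mapsto g_v$ its complex $\Delta'$ is a subcomplex of $\Sigma$. By Proposition \ref{ACYCLIC}, every $k$-cocycle on $\Sigma$ satisfies the assumptions of Lemma \ref{CARRIER} with $\Delta=\Sigma$ and $\Delta'_a=\Delta'$.
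\end{proof}

\section{Nuclear (DF)-Spaces}\label{SEC-NUC}

An LB-space $X=\ind_nX_n$ is \emph{acyclic} if the canonical sequence
\begin{equation}\label{EQ-CAN}
0\longrightarrow\bigoplus_nX_n\xrightarrow{\;1-S\;}\bigoplus_nX_n\longrightarrow X\longrightarrow0
\end{equation}
is topologically exact, where $S$ is the shift given by the inclusions $X_n\rightarrow X_{n+1}$. By the Palamodov--Retakh theorem this is the case if the inclusions are compact, see \cite[Chapter 6]{WenBook}.

\begin{thm}\label{COLIM-THM} The following holds in $V[\gamma]$. If $E$ is a metrizable locally convex space and $X=\ind_nX_n$ is an acyclic LB-space, then the natural map $\colim_n\Ext^k(E,X_n)\rightarrow\Ext^k(E,X)$ is an isomorphism for every $k\ge0$.
\end{thm}
\begin{proof} \step{1} We first show that $\Ext^k(E,J^{(\NN)})=0$ for $J=\ell^\infty(I)$ and $k\ge1$. For $f\in\NN^{\NN}$ let $J_f$ be the Banach space of all $x\in J^{\NN}$ with $\sup_nf(n)\|x(n)\|<\infty$. We check the assumptions of Lemma \ref{CECH} for this family, whose intersection is the locally convex direct sum $J^{(\NN)}$. Condition (a) holds with the function $n\mapsto nf(n)$, and (c) holds because $J_f\cong\ell^\infty(\NN\times I)$ is injective.

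Let $(\|\cdot\|_m)_m$ be an increasing fundamental sequence of seminorms on $E$. Endow $H=L(E,J)$ with the topology of pointwise weak$^*$ convergence. The sets
\[
B_m=\bigl\{T\in H\:|\:\forall\:e\in E\colon\|Te\|\le2^m\|e\|_m\bigr\}
\]
are compact by the theorems of Alaoglu and Tychonoff, and they cover $H$. In the notation of Section \ref{SEC-COHEN} we thus have $L(E,J_f)=M_f$. Theorem \ref{COHEN-THM} yields $\HH^k(\NN^{\NN},L(E,J_\bullet))=0$ for $k\ge1$. The special case $E=\KK$ is condition (b), and the claim follows from Lemma \ref{CECH}.

\smallskip

\step{2} For each $n$ choose a topologically exact resolution $X_n\rightarrow J_n^\bullet$ by spaces of the form $\ell^\infty(I)$. Then $\bigoplus_nJ_n^\bullet$ is a topologically exact resolution of $\bigoplus_nX_n$. Each of its terms is complemented in a space as in \step{1}, so it computes $\Ext^k(E,\bigoplus_nX_n)$.

An operator $T$ from $E$ into a countable direct sum of Banach spaces has only finitely many non-zero components. Otherwise metrizability would provide a null sequence in $E$ whose image lies in no finite partial sum and is hence unbounded. Consequently the natural map
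\[
\bigoplus_n\Ext^k(E,X_n)\longrightarrow\Ext^k\Bigl(E,\bigoplus_nX_n\Bigr)
\]
is an isomorphism for all $k\ge0$.

\smallskip

\step{3} On $\bigoplus_n\Ext^k(E,X_n)$ the map induced by $1-S$ is injective and has the cokernel $\colim_n\Ext^k(E,X_n)$. The long exact sequence of \eqref{EQ-CAN} finishes the proof.
\end{proof}

\begin{cor}\label{POS-COR} In $V[\gamma]$ we have $\Ext^k(E,X)=0$ for all $k\ge1$ in each of the following cases.
\begin{itemize}
\item[(i)] $E$ is metrizable and $X$ is a complete nuclear (DF)-space.
\item[(ii)] $E$ is nuclear and metrizable and $X$ is an acyclic LB-space.
\end{itemize}
\end{cor}
\begin{proof} (i) A complete nuclear (DF)-space is the strong dual of a nuclear Fr\'echet space, and therefore an LB-space with nuclear inclusions $X_n\rightarrow X_{n+1}$, see \cite[Chapter 21]{Jarchow}. In particular it is acyclic. A nuclear map between Banach spaces factors through the injective space $\ell^\infty$ and thus induces zero on $\Ext^k(E,\,\cdot\,)$ for $k\ge1$. So the colimit in Theorem \ref{COLIM-THM} vanishes.

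\smallskip

(ii) Combine Theorem \ref{COLIM-THM} with Lemma \ref{NUC-LEM}.
\end{proof}

\begin{cor} If ZFC is consistent, then \emph{(P2)} is independent of ZFC. The same is true for the single equation $\Ext^2(\KK^{\NN},\KK^{(\NN)})=0$.
\end{cor}
\begin{proof} Both statements hold in $V[\gamma]$ by Corollary \ref{POS-COR}(i). Under CH we have $\Ext^2(\KK^{\NN},\KK^{(\NN)})\ne0$ by Wengenroth's theorem \cite{Wen} quoted in Section \ref{SEC-1}.
\end{proof}

\begin{rmk} Two points on the scope of these results should be noted.
\begin{itemize}
\item[(i)] Theorem \ref{LB-THM} holds in every model of ZFC. Thus `acyclic' cannot be replaced by `complete' in Theorem \ref{COLIM-THM} or Corollary \ref{POS-COR}(ii), even for separable spaces.
\item[(ii)] In each degree $k\ge2$ our counterexamples to (P1) include nuclear Fr\'echet spaces $E$. In degree one we used the incomplete space $E_0$, as the conjecture permits. We do not know whether ZFC provides a counterexample in degree one with a nuclear Fr\'echet space $E$.\diam
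\end{itemize}
\end{rmk}

\appendix

\section{A Polarized $\Delta$-System Lemma}

Lemmas of the following kind are known in set theory, see Lambie-Hanson \cite{LH} and the references given there. We derive the form needed above from the Erd\H os--Rado theorem \cite{ER}. The latter says that for infinite $\mu$ and $\nu=\exp_{r-1}(\mu)^+$, every colouring of the $r$-element subsets of $\nu$ with $\mu$ colours has a homogeneous set of cardinality $\mu^+$. Here $\exp_0(\mu)=\mu$ and $\exp_{i+1}(\mu)=2^{\exp_i(\mu)}$.

\begin{lem}\label{DELTA} For every $N$ and every infinite $\mu<\beth_\omega$ there is $\nu<\beth_\omega$ with the following property. Let $A_1,\dots,A_N$ be pairwise disjoint sets of cardinality at least $\nu$. For every full transversal $t$ let $p_t$ be an $\NN$-valued function with finite domain, and let $m_t$ be an element of a fixed countable set. Then there are sets $A_i'\subseteq A_i$ of cardinality $\mu$ and functions $q_b$ with pairwise disjoint domains, indexed by all transversals $b$ of the $A_i'$, such that on the full transversals $t$ of the $A_i'$ the value $m_t$ is constant and $p_t=\bigcup_{b\subseteq t}q_b$.
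\end{lem}
\begin{proof} Put $\nu=\exp_{2N-1}(\mu)^+$. We may identify each $A_i$ with $\nu$ and full transversals with tuples $t\in\nu^N$. Enumerate $\dom p_t$ without repetitions as $j_1(t),\dots,j_{l(t)}(t)$. Ordinals $\alpha_1<\alpha_1'<\dots<\alpha_N<\alpha_N'$ determine $2^N$ tuples $t^\varepsilon$ with $t^\varepsilon_i\in\{\alpha_i,\alpha_i'\}$. We colour this set of ordinals by recording all $l(t^\varepsilon)$, $m_{t^\varepsilon}$ and $p_{t^\varepsilon}(j_s(t^\varepsilon))$, as well as which of the equations $j_s(t^\varepsilon)=j_{s'}(t^{\varepsilon'})$ are true. There are countably many colours. Inside a homogeneous set of cardinality $\mu^+$ choose consecutive blocks $A_1'<\dots<A_N'$ of order type $\mu$.

From now on all tuples lie in $A_1'\times\dots\times A_N'$. Then $l(t)$, $m_t$ and $p_t(j_s(t))$ do not depend on $t$. Moreover, whether
\begin{equation}\label{EQ-J}
j_s(t)=j_{s'}(t')
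\end{equation}
holds depends only on $s$, $s'$ and the order relations between $t_i$ and $t_i'$ for $i=1,\dots,N$. Let $I_s$ be the set of coordinates on which the function $j_s$ depends.

Assume \eqref{EQ-J} and $t_i\ne t_i'$. After moving $t_i$ and $t_i'$ without changing their order, we find a tuple $\bar t$ that differs from $t$ exactly in place $i$ and has the same order relations to $t'$. Then $j_s(\bar t)=j_s(t)$. By homogeneity the same holds for any two tuples that differ only in place $i$, so $i\notin I_s$. By symmetry $i\notin I_{s'}$.

Hence \eqref{EQ-J} implies that $t$ and $t'$ agree on $I_s\cup I_{s'}$. This gives $j_s(t)=j_{s'}(t')=j_{s'}(t)$ and therefore $s=s'$. For a transversal $b$ that meets exactly the $A_i'$ with $i\in I$, choose any full $t\supseteq b$ and let $q_b$ be the restriction of $p_t$ to $\{j_s(t)\:|\:I_s=I\}$. This does not depend on $t$, the domains are pairwise disjoint by what we just showed, and $p_t=\bigcup_{b\subseteq t}q_b$.
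\end{proof}

\end{document}
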